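\documentclass[11pt, reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsthm, mathtools, amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem*{theostar}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Module braces of small rank]
      {Module braces of small rank: a short proof that\\
       additive and multiplicative orders agree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $D$ be a principal ideal domain in which the prime number $p$ remains prime. Del Corso, extending results of Featherstonhaugh, Caranti and Childs and of Bachiller, proved that the two groups of a $D$-brace of $p$-power order and $D$-rank less than $p-1$ have equally many elements of each order. We give a short proof of this theorem. It rests on one observation: if $\gamma$ is a value of the gamma function, then $1+\gamma+\dots+\gamma^{p-1}$ has the same kernel as multiplication by $p$. The argument also applies to module braces over an arbitrary ring.
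\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

Braces, which go back to Rump \cite{Rum07}, are sets $N$ carrying an abelian group $(N,+)$ and a second group $(N,\circ)$, related in the same way as the additive and the adjoint group of a radical ring. They describe the involutive non-degenerate set-theoretic solutions of the Yang--Baxter equation, as well as the regular subgroups of the holomorph of an abelian group, and hence the Hopf--Galois structures of abelian type (see \cite[\S2]{Bac16}). In each of these settings one would like to know how far the two groups can differ.

For braces of order a power of a prime $p$, they differ little when $(N,+)$ has rank less than $p-1$. Featherstonhaugh, Caranti and Childs \cite[Theorem~1]{FCC} showed that in this case the two groups are isomorphic, provided that $(N,\circ)$ is abelian. Bachiller \cite[Theorem~2.5]{Bac16} showed, with no assumption on $(N,\circ)$, that the two orders of each element are equal; complements to his result are in \cite{CDC22}. Del Corso \cite{DC23} then introduced module braces, and proved that the rank may be measured over a larger ring of scalars. Her theorem, which was applied to Fuchs' problem on groups of units in \cite{DCS24}, is the following.

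\begin{theostar}
Let $D$ be a PID in which the prime number $p$ is a prime element, and let $(N,+,\circ)$ be a $D$-brace of $p$-power order with $\rank_D N<p-1$.

Then every element of $N$ has the same order in $(N,+)$ and in $(N,\circ)$. Hence the two groups have equally many elements of each order, and they are isomorphic if $(N,\circ)$ is abelian.
\end{theostar}

The proofs in \cite{Bac16} and \cite{DC23} follow the plan of \cite{FCC}. They write the $p$-th power of $a$ in $(N,\circ)$ as $\sigma_a(a)$, where $\sigma_a=1+\gamma_a+\dots+\gamma_a^{p-1}$ and $\gamma$ is the gamma function of the brace, and they expand $\sigma_a$ in powers of $\delta_a=\gamma_a-1$. After treating the elementary abelian case, they bound the multiplicative order of $a$ from above and from below by separate arguments. The lower bound is the laborious one. It requires passing to a section $\Omega_{i+1}/\Omega_{i-1}$ of $(N,+)$, filtering the submodule generated by the $\delta_a^j(a)$, locating $pa$ in this filtration, constructing a basis of one of the quotients, and comparing its size with the rank of $N$.

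In this paper we give a simpler proof. We keep the expansion of $\sigma_a$, but we study $\sigma_a$ as an endomorphism of $(N,+)$, and not only through its value at $a$. A few lines show that its kernel is $\Omega=\{x\in N\mid px=0\}$. Since $\sigma_a$ commutes with multiplication by $p$, this one fact gives both bounds, for all orders. The sections, the filtration and the basis are no longer needed, and neither is the elementary abelian case. The rank is used only to see that $\delta_a^{p-2}$ kills $\Omega$.

Conditions of this last kind have a history in the theory of $p$-groups. Ours is a linear analogue of being $p$-central of height $p-2$ in the sense of Gonz\'alez-S\'anchez and Weigel, and the extremal choice made in Lemma~\ref{lemma:kernel} corresponds to the descending induction in their proof of \cite[Theorem~B]{GSW11}. The stronger condition that $\Omega$ is acted on trivially is used by Guerboussa and Daoud \cite{GD13} to compare additive and adjoint orders in rings, and by Jha, Kundu, Laxmi and Washington \cite[\S4]{JKLW26} to compute the kernel of the norm on a class group; the latter computation is a special case of Lemma~\ref{lemma:kernel}. For braces, conditions on the powers of the $\delta_a$ also appear in work of Smoktunowicz \cite{Smo24}. None of these results is used here.

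\smallskip

Section~\ref{sec:tools} fixes the notation and recalls two standard facts, with their proofs. In Section~\ref{sec:smallrank} we state the theorem and the criterion behind it, and we draw some consequences for module braces over general rings. The proof of the theorem is in Section~\ref{sec:proof}, and does not depend on these consequences.

\section{Braces and module braces}
\label{sec:tools}

A \emph{(left) brace} $(N,+,\circ)$ consists of an abelian group $(N,+)$ and a group $(N,\circ)$ such that
$$x\circ(y+z)=(x\circ y)-x+(x\circ z)\qquad\text{for all }x,y,z\in N.$$
This axiom shows that $0$ is the identity of both groups, and that the bijection $\gamma_a\colon x\mapsto -a+a\circ x$ is additive for each $a\in N$. The map $a\mapsto\gamma_a$ is the \emph{gamma function} of the brace. It is a homomorphism $(N,\circ)\to\Aut(N,+)$, because
$$\gamma_a\gamma_b(x)=\gamma_a(b\circ x)-\gamma_a(b)=(a\circ b\circ x)-(a\circ b)=\gamma_{a\circ b}(x).$$

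Let $R$ be a ring with identity. As in \cite{DC23}, we call $N$ an \emph{$R$-brace} if $(N,+)$ is an $R$-module and every $\gamma_a$ is $R$-linear. If $D$ is a PID and $M$ is a finite $D$-module, $\rank_DM$ is the number of summands when $M$ is written as a direct sum of indecomposable cyclic $D$-modules.

From now on $p$ is a prime number and $N$ is a brace of order $p^n$. We write $m_\circ a$ for the $m$-th power of $a$ in $(N,\circ)$, and we put
$$\Omega=\{x\in N\mid px=0\},\qquad \delta_a=\gamma_a-1,\qquad \sigma_a=1+\gamma_a+\dots+\gamma_a^{p-1}.$$
Thus $\delta_a$ and $\sigma_a$ are endomorphisms of $(N,+)$. We need two well-known facts about them.

First, iterating $a\circ x=a+\gamma_a(x)$ gives
\begin{equation}
\label{eq:power}
p_\circ a=\sigma_a(a).
\end{equation}

Secondly, \emph{$\delta_a$ is nilpotent}. Indeed, $\gamma_a^{p^n}=1$ by Lagrange's theorem, and $(X-1)^{p^n}\equiv X^{p^n}-1\pmod p$ in $\Z[X]$. Hence $\delta_a^{p^n}(N)\subseteq pN$, and so $\delta_a^{np^n}(N)\subseteq p^nN=0$.

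\section{$R$-braces of small rank}
\label{sec:smallrank}

Our aim is the following result. It is \cite[Theorem~4.1]{DC23}, in the element-by-element form that is also obtained in the proof given there.

\begin{theo}
\label{teo:main}
Let $D$ be a PID in which $p$ is a prime element, and let $(N,+,\circ)$ be a $D$-brace of $p$-power order with $\rank_D N<p-1$.

Then every element of $N$ has the same order in $(N,+)$ and in $(N,\circ)$. Hence the two groups have equally many elements of each order, and they are isomorphic if $(N,\circ)$ is abelian.
\end{theo}

We shall obtain it from a criterion in which no ring of scalars appears. Both statements are proved in Section~\ref{sec:proof}.

\begin{prop}
\label{prop:criterion}
Let $(N,+,\circ)$ be a brace of $p$-power order such that $\delta_a^{p-2}(\Omega)=0$ for all $a\in N$. Then every element of $N$ has the same order in $(N,+)$ and in $(N,\circ)$.
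\end{prop}

\begin{remark}
By \cite[Proposition~2.10]{CDC22}, for each $k>1$ there is a brace of $\Z$-rank $p-1$ containing elements of additive order $p^k$ and multiplicative order $p$. In such a brace $\delta_a^{p-1}(\Omega)=0$ for all $a$, since $\Omega$ has dimension $p-1$ over $\F_p$. So neither the bound in the theorem nor the exponent in the proposition can be raised.
\end{remark}

\subsection{Module braces over a general ring}

In \cite[\S4]{DC23} the theorem is transferred to other commutative rings by means of unramified $p$-adic rings and a Hensel lifting. Proposition~\ref{prop:criterion} applies directly, to any ring.

\begin{corollary}
\label{cor:anyring}
Let $N$ be an $R$-brace of $p$-power order. Suppose that every simple $R$-module occurs fewer than $p-1$ times among the composition factors of $\Omega$. Then every element of $N$ has the same order in $(N,+)$ and in $(N,\circ)$.
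\end{corollary}

\begin{proof}
Let $a\in N$. The $R$-submodules $V_j=\delta_a^j(\Omega)$ decrease strictly until they reach $0$, because $\delta_a$ is nilpotent. If $V_{p-2}\neq0$, then $V_{p-2}/V_{p-1}$ has a simple quotient $S$. For $j=0,\dots,p-2$, the map $\delta_a^{p-2-j}$ induces a surjection $V_j/V_{j+1}\to V_{p-2}/V_{p-1}$. So $S$ occurs at least $p-1$ times in $\Omega$, against the hypothesis. Hence $V_{p-2}=0$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

Now let $R$ be commutative. The finite ring $R/\Ann_R(N)$ is a product of local rings $A_1,\dots,A_t$. Let $e_i$ be the identity of $A_i$, let $\F_{p^{\lambda_i}}$ be its residue field, and put $N_i=e_iN$.

\begin{corollary}
\label{cor:commutative}
Let $R$ be commutative, and let $N$ be an $R$-brace of $p$-power order such that $\rank_\Z N_i<\lambda_i(p-1)$ for all $i$. Then every element of $N$ has the same order in $(N,+)$ and in $(N,\circ)$.
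\end{corollary}

\begin{proof}
We have $\Omega=\bigoplus_i(\Omega\cap N_i)$, and $\Omega\cap N_i$ has order $p^{\rank_\Z N_i}$. All its composition factors are isomorphic to the residue field of $A_i$, so their number is $(\rank_\Z N_i)/\lambda_i<p-1$. The residue fields of distinct $A_i$ are not isomorphic as $R$-modules, and Corollary~\ref{cor:anyring} applies.
\end{proof}

\begin{remark}
This contains Corollaries~4.6, 4.9 and~4.11 of \cite{DC23}. It also shows that, for braces of $p$-power order, the last assertion of \cite[Corollary~4.12]{DC23} holds without the assumption that the $N_i$ are ideals of the brace.
\end{remark}

\section{Proof of Theorem~\ref{teo:main}}
\label{sec:proof}

\begin{lemma}
\label{lemma:kernel}
Let $N$ be an abelian group, let $\Omega=\{x\in N\mid px=0\}$, and let $\delta$ be a nilpotent endomorphism of $N$ with $\delta^{p-2}(\Omega)=0$. Then $\sigma=\sum_{j=0}^{p-1}(1+\delta)^j$ has kernel $\Omega$.
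\end{lemma}

\begin{proof}
From $\sum_{j=0}^{p-1}(1+X)^j=\bigl((1+X)^p-1\bigr)/X$ we get, for $y\in N$,
$$\sigma(y)=py+\left(\sum_{j=2}^{p-1}\binom pj\delta^{j-2}+\delta^{p-2}\right)\bigl(\delta(y)\bigr).$$
The operator in brackets kills $\Omega$, since $p$ divides the binomial coefficients. Therefore
\begin{equation}
\label{eq:key}
\sigma(y)=py\qquad\text{whenever }\delta(y)\in\Omega .
\end{equation}

If $x\in\Omega$, then $\delta(x)\in\Omega$, and \eqref{eq:key} gives $\sigma(x)=0$. If $x\notin\Omega$, let $y=\delta^m(x)$ be the last term of the sequence $x,\delta(x),\delta^2(x),\dots$ that lies outside $\Omega$; it exists because $\delta$ is nilpotent. Then \eqref{eq:key} gives $\delta^m(\sigma(x))=\sigma(y)=py\ne0$, so $\sigma(x)\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
We show by induction on $k\ge0$ that, for all $a\in N$, we have $(p^k)_\circ a=0$ if and only if $p^ka=0$. This is clear for $k=0$. By \eqref{eq:power}, $(p^{k+1})_\circ a=(p^k)_\circ\bigl(\sigma_a(a)\bigr)$. Using in turn the inductive hypothesis for the element $\sigma_a(a)$, the additivity of $\sigma_a$, and Lemma~\ref{lemma:kernel} with $\delta=\delta_a$, we obtain
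$$(p^{k+1})_\circ a=0
\iff p^k\sigma_a(a)=0
\iff \sigma_a(p^ka)=0
\iff p^{k+1}a=0 .$$
All orders in both groups are powers of $p$, so the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
Let $r=\rank_DN$. Since $N$ is killed by a power of the prime element $p$, we have $N\cong\bigoplus_{i=1}^rD/p^{c_i}D$ with all $c_i\ge1$. So $\Omega$ is a vector space of dimension $r\le p-2$ over the field $D/pD$. Each $\delta_a$ acts on this space linearly and nilpotently, whence $\delta_a^{p-2}(\Omega)=0$. By Proposition~\ref{prop:criterion}, the two orders of every element agree.

The final assertion holds because a finite abelian group is determined up to isomorphism by the number of its elements of each order.
\end{proof}

\end{document}
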